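\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,latexsym}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb R}
\newcommand{\VP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Symplectically self-polar bodies beyond Mahler's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add a remainder term with a dimension-free constant to the symmetric Mahler inequality. We deduce that the volume of a symplectically self-polar convex body in $\R^{2n}$ exceeds the bound given by Mahler's inequality by a factor of at least $1+n^{-2-o(1)}$. We also prove the sharp bound conjectured by Berezovik for a class of polytopes containing his examples, and find exponentially many equality cases.
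\end{abstract}

\maketitle

\section{Introduction}

For a centrally symmetric convex body $K\subset\R^d$ with polar $K^\circ$, Mahler \cite{mahler} conjectured that
\begin{equation}
\label{equation:mahler}
\VP(K):=\vol K\cdot\vol K^\circ\ge\frac{4^d}{d!}.
\end{equation}
A proof for all $d$ appeared in the recent preprint \cite{openai}, which also shows that equality holds only for linear images of Hanner polytopes.

Our subject is the symplectic counterpart of this inequality. Let $\omega$ and $J$ be the standard symplectic form and complex structure of $\R^{2n}$. A convex body $X\subset\R^{2n}$ is \emph{symplectically self-polar} if it coincides with
\[
X^\omega=\{z'\in\R^{2n}\mid \omega(z,z')\le 1\text{ for all }z\in X\}=JX^\circ .
\]
Such a body is centrally symmetric. Berezovik and Karasev \cite[Theorem~1.2]{bk} showed that \eqref{equation:mahler} in all dimensions is equivalent to the bound $\vol X\ge 2^n/n!$ for all symplectically self-polar bodies. Applying \eqref{equation:mahler} to $X$ itself, as in \cite[Section~3]{bk}, one now gets
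\begin{equation}
\label{equation:record}
\vol X\ge\frac{4^n}{\sqrt{(2n)!}}\sim(\pi n)^{1/4}\,\frac{2^n}{n!}.
\end{equation}
For $n\ge 2$ this is the best bound we know of, while for $n=1$ the minimal area is $3$, see \cite[Corollary~5.2]{bk}. Berezovik \cite{berezovik} built symplectically self-polar polytopes $P^{\ltimes n}\subset\R^{2n}$ by repeatedly suspending a hexagon. He proposed the following sharp bound, and conjectured in addition that $P^{\ltimes n}$ is the only minimizer up to linear symplectomorphisms.

\begin{conjecture}[Berezovik]
\label{conjecture:sharp}
Every symplectically self-polar $X\subset\R^{2n}$ satisfies
\[
\vol X\ge\vol P^{\ltimes n}=\frac{2^n}{(2n)!}\prod_{k=1}^n(4k-1).
\]
\end{conjecture}

Our main result improves \eqref{equation:record} in every dimension, with no further assumption on $X$.

\begin{theorem}
\label{theorem:main}
Every symplectically self-polar $X\subset\R^{2n}$ satisfies
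\[
\vol X\ge\left(1+\frac{c}{n^2(\ln n+7)^2}\right)\frac{4^n}{\sqrt{(2n)!}},
\]
where $c>0$ is an absolute constant; one may take $c=10^{-7}$.
\end{theorem}

The proof goes through a strengthening of \eqref{equation:mahler}. Let $\nu_K$ be the distribution of the gradient $\nabla\|x\|_K$ for $x$ uniform in $K$. This is a probability measure on $\partial K^\circ$. Put
\[
\delta(K)=\iint\bigl(1-|\langle b,v\rangle|\bigr)\,d\nu_K(b)\,d\nu_{K^\circ}(v)\in[0,1].
\]
For a polytope this is the mean distance, in the norm of $K$, from a random vertex to a random pair of opposite facet hyperplanes. It equals $0$ for the cube and $1/3$ for the regular hexagon.

\begin{theorem}
\label{theorem:remainder}
Every centrally symmetric convex body $K\subset\R^d$ satisfies
\[
\VP(K)\ge\left(1+10^{-4}\,\delta(K)^2\right)\frac{4^d}{d!}.
\]
\end{theorem}

The stability estimates of \cite{nprz,kim,kz} use the Banach--Mazur distance instead. They concern bodies close to Hanner polytopes or to unconditional bodies, and their constants depend on $d$.

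\begin{remark}
Theorem~\ref{theorem:main} falls short of Conjecture~\ref{conjecture:sharp}, which we do not settle. Our gain over \eqref{equation:record} is small and tends to $0$, whereas the conjectured bound exceeds \eqref{equation:record} by a factor tending to $\pi^{1/4}/\Gamma(3/4)\approx 1.086$.
\end{remark}

We do obtain the sharp bound for a family of polytopes with $\binom n2$ parameters, which contains $P^{\ltimes n}$. Say that $X$ is \emph{fibered over a cross-polytope} if its projection along some Lagrangian subspace is a cross-polytope, and every extreme point of $X$ projects to a vertex or to the origin.

\begin{theorem}
\label{theorem:tournaments}
Conjecture~\ref{conjecture:sharp} holds for the symplectically self-polar bodies fibered over a cross-polytope. Up to linear symplectomorphisms, the equality cases in this class correspond bijectively to the ways of writing $n$ as an ordered sum of ones and threes.
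\end{theorem}

In particular, the conjectured uniqueness of the minimizer fails for every $n\ge 3$.

Here is the plan of the paper.

\begin{itemize}
\item
Section~\ref{section:weight} adapts the method of \cite{openai} to allow a weight in Mahler's inequality.
\item
Section~\ref{section:remainder} concentrates the weight near the boundary and derives Theorem~\ref{theorem:remainder}.
\item
Section~\ref{section:main} bounds $\delta(X)$ from below by a parity argument, which gives Theorem~\ref{theorem:main}.
\item
Section~\ref{section:tournaments}, which is independent of the others, contains the proof of Theorem~\ref{theorem:tournaments}.
\item
Appendix~\ref{section:appendix} reproduces the lemma of \cite{openai} on which Section~\ref{section:weight} rests.
\end{itemize}

\section{A weight in Mahler's inequality}
\label{section:weight}

For $\rho\equiv1$ the next theorem is \eqref{equation:mahler}, and its proof is the one in \cite{openai}. We only change the conformal map, using Gross's construction \cite{gross} for a distribution that need not be uniform.

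\begin{theorem}
\label{theorem:weight}
Let $K\subset\R^d$ be a centrally symmetric convex body and let $\rho:[-1,1]\to(0,\infty)$ be continuous. For $x\in K$ put $U_\rho(x)=\conv\{\rho(\langle b,x\rangle)\,b\mid b\in K^\circ\}$. Then
\[
\int_K\vol U_\rho(x)\,dx\ge\frac{(2r)^d}{d!},\qquad\text{where}\quad r=\int_{-1}^1\rho(t)\,dt .
\]
\end{theorem}

\begin{proof}
Both sides are continuous in $K$ and $\rho$. So we may assume that $\rho$ is a polynomial and that $K^\circ$ is a polytope with vertex set $V=\{\pm b_1,\dots,\pm b_m\}$, the $b_j$ being pairwise non-proportional. Take $F$ and $\lambda$ from Lemma~\ref{lemma:lens} below, and for $x\in K$ put
\[
L_x=\{y\in\R^d\mid\langle b,y\rangle\le\lambda(\langle b,x\rangle)\text{ for all }b\in V\}.
\]
A \emph{frame} is a linearly independent set $\sigma=\{c_1,\dots,c_d\}\subset V$. Let $y_\sigma(x)$ be the solution of the equations $\langle c_j,y\rangle=\lambda(\langle c_j,x\rangle)$, and call $\sigma$ \emph{feasible} at $x$ if $y_\sigma(x)\in L_x$. Consider the simplex
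\[
\Delta_\sigma(x)=\conv\{0,\ \rho(\langle c_1,x\rangle)c_1,\ \dots,\ \rho(\langle c_d,x\rangle)c_d\}\subseteq U_\rho(x).
\]

We apply Lemma~\ref{lemma:feasibility} of the appendix to $F$. Since $F$ is odd, its value at a uniform point of the circle is $\pm(T+i\lambda(T))$, where the sign is uniform and $T$ is independent of it with density $\rho/r$. Fix a basis $I$ and condition on the $d$ signs, which turn $I$ into a frame $\sigma$. The random vector $Z_I$ of Lemma~\ref{lemma:feasibility} then has the form $x+iy_\sigma(x)$, and the density of $x$ on $K$ is
\[
r^{-d}\,|\det(c_1,\dots,c_d)|\prod_j\rho(\langle c_j,x\rangle)=\frac{d!}{r^d}\vol\Delta_\sigma(x).
\]
The event in Lemma~\ref{lemma:feasibility} says that $x\in K$ and $\sigma$ is feasible at $x$. Each choice of signs has probability $2^{-d}$, so
\[
1\le\frac{d!}{(2r)^d}\int_K\ \sum_{\sigma\text{ feasible at }x}\vol\Delta_\sigma(x)\,dx .
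\]
It remains to show that, for almost every $x$, the simplices in this sum have disjoint interiors.

For $b=\sum_j\gamma_jc_j\in V\setminus\sigma$, the function
\[
\lambda(\langle b,x\rangle)-\langle b,y_\sigma(x)\rangle=\lambda\Bigl(\sum_j\gamma_jt_j\Bigr)-\sum_j\gamma_j\lambda(t_j),\qquad t_j=\langle c_j,x\rangle,
\]
is real-analytic in the interior of $K$. If $b=-c_j$, then its value at the origin is $2\lambda(0)>0$. Otherwise two coefficients $\gamma_j,\gamma_k$ are non-zero, and the mixed derivative $\gamma_j\gamma_k\lambda''(\langle b,x\rangle)$ does not vanish identically. Hence, for almost every $x$ and all frames $\sigma$, the inequalities of $L_x$ that are equalities at $y_\sigma(x)$ are exactly those indexed by $\sigma$.

If $\sigma$ is feasible at such an $x$ and $p$ is interior to $\Delta_\sigma(x)$, then $p$ is a positive combination of the $c_j$. So $y_\sigma(x)$ is the unique maximizer of $\langle p,\cdot\rangle$ on $L_x$. Thus $p$ determines $y_\sigma(x)$, and with it $\sigma$.
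\end{proof}

\begin{lemma}
\label{lemma:lens}
Let $\rho$ be a polynomial, positive on $[-1,1]$. There is an odd conformal map $F$ of the unit disc onto a bounded domain $D$, continuous on the closed disc, such that
\[
\overline D=\{t+is\mid -1\le t\le1,\ -\lambda(-t)\le s\le\lambda(t)\}.
\]
Here $\lambda$ is continuous on $[-1,1]$, real-analytic and not affine on $(-1,1)$, and $\lambda(0)>0$. For $\theta$ uniform in $[0,\pi]$ we have $F(e^{i\theta})=T+i\lambda(T)$, where $T$ has density $\rho/r$.
\end{lemma}

\begin{proof}
Define $u$ on $[0,\pi]$ by $\int_{u(\theta)}^1\rho=r\theta/\pi$, and extend it by $u(\theta+\pi)=-u(\theta)$. This function is Lipschitz. Outside $\pi\mathbb Z$ it is real-analytic and $u'(\theta)\sin\theta<0$. The function $F(\zeta)=2\sum_{k\ge1}\hat u(k)\zeta^k$ is odd and continuous on the closed disc, its derivative lies in the Hardy space $H^2$, and $\re F(e^{i\theta})=u(\theta)$. By the reflection principle, $F$ extends holomorphically across the circle except at $\pm1$.

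Put $G(\zeta)=(1-\zeta^2)F'(\zeta)\in H^2$. At $\zeta=e^{i\theta}\ne\pm1$ we have $\re G=-2u'(\theta)\sin\theta>0$, so $\re G>0$ in the disc by the Poisson formula. The map $\eta\mapsto\tanh\eta$ takes the strip $|\im\eta|\le\pi/4$ bijectively onto the closed disc without $\pm1$, and $F(\tanh\eta)$ has derivative $G(\tanh\eta)$. Integrating along segments, we see that all its difference quotients have positive real part. Moreover, $\re F=\pm1$ only at $\zeta=\pm1$. Hence $F$ is injective on the closed disc.

The upper semicircle is mapped onto the graph of a continuous function $\lambda$, analytic on $(-1,1)$, and the lower one onto the graph of $-\lambda(-t)$. The domain $D$ lies between these graphs. The first graph is traversed from right to left and $F$ preserves orientation, so it is the upper one. As $0\in D$, we get $\lambda(0)>0$. Finally, $F(-1)=-F(1)$ gives $\lambda(-1)+\lambda(1)=0$, so $\lambda$ is not affine.
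\end{proof}

\section{A remainder term in Mahler's inequality}
\label{section:remainder}

We now raise the weight in a boundary layer of width $\epsilon/d$. To first order in $\epsilon$, the left-hand side of Theorem~\ref{theorem:weight} gains less than the right-hand side, by an amount proportional to $\epsilon\delta(K)$. The main point is to bound the higher-order terms independently of $d$.

Let $S_K$ be the surface area measure of $K$. For a continuous $1$-homogeneous $\psi$, decomposing $K$ into cones gives $\int\psi\,d\nu_K=(d\vol K)^{-1}\int\psi\,dS_K$. Together with Cauchy's projection formula, this yields
\begin{equation}
\label{equation:delta}
\frac{d^2}{2}\bigl(1-\delta(K)\bigr)\VP(K)=\frac12\iint|\langle u,v\rangle|\,dS_K(u)\,dS_{K^\circ}(v)=\int\vol_{d-1}(K|v^\perp)\,dS_{K^\circ}(v).
\end{equation}
Up to normalization, this is the Holmes--Thompson area of $\partial K$. By weak continuity of surface area measures, $\delta$ is continuous in $K$. The case $d=1$ being trivial, we assume in this section that $d\ge2$ and that $\partial K$ is smooth with positive curvature. We write $f=\|\cdot\|_K$, which is the support function of $K^\circ$.

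Consider the oriented lines $\ell$ meeting the interior of $K$. Such a line has a direction $v\in S^{d-1}$ and an exit point $\xi\in\partial K$, and the normal $b=\nabla f(\xi)\in K^\circ$ satisfies $0<\langle b,v\rangle\le f(v)$. We call $\ell$ \emph{steep} if $\langle b,v\rangle>f(v)/e$. Let $d\ell$ be the product of the surface measure $dv$ and the Lebesgue measure on $v^\perp$. We write the points of $\ell$ before the exit as $x=\xi-tv$ with $t>0$, so that $dx\,dv=dt\,d\ell$.

Fix $x$, not necessarily in $K$, and put $\phi_x(v)=1/t$. This function is defined for the directions $v$ in which the ray from $x$ meets the interior of $K$, and we extend it $1$-homogeneously. If $x$ is interior to $K$, it is the support function of $(K-x)^\circ$. With $Q=I-vb^{\mathsf T}/\langle b,v\rangle$, we have
\begin{equation}
\label{equation:derivatives}
\nabla\phi_x(v)=\frac{b}{t\langle b,v\rangle}=\frac{b}{1-\langle b,x\rangle},\qquad
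\nabla^2\phi_x(v)=\frac{Q^{\mathsf T}\,\nabla^2f(\xi)\,Q}{\langle b,v\rangle}.
\end{equation}
Indeed, varying $v$ in the equation $f(x+tv)=1$ gives $\dot t=-t\langle b,\dot v\rangle/\langle b,v\rangle$, which is the first formula. It also gives $\dot\xi=tQ\dot v$. The derivative of $t\langle b,v\rangle=\langle b,\xi-x\rangle$ is $t\langle\dot b,v\rangle$, so the derivative of $\nabla\phi_x$ is $Q^{\mathsf T}\dot b/(t\langle b,v\rangle)$, where $\dot b=\nabla^2f(\xi)\dot\xi$.

Thus the Hessian of $\phi_x$ depends on $\ell$ but not on $t$. This is Hamel's classical condition for the Funk metric; see \cite{af} for its role in integral geometry. The Hessians of $f$ and $\phi_x$ at $v$ are positive semidefinite and annihilate $v$. Writing $\det'$ for the determinant on $v^\perp$, we define non-negative mixed discriminants $D_k(\ell)$ and their integrals by
\[
{\det}'\bigl(\nabla^2f(v)+z\nabla^2\phi_x(v)\bigr)=\sum_{k=0}^{d-1}\binom{d-1}{k}D_k(\ell)z^k,\qquad m_k=\int_{\ell\text{ steep}}D_k(\ell)\,d\ell .
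\]
Since $D_0\,dv=dS_{K^\circ}(v)$, formula \eqref{equation:delta} shows that
\begin{equation}
\label{equation:m0}
m_0\le\frac{d^2}{2}\bigl(1-\delta(K)\bigr)\VP(K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:remainder}]
Write $\delta=\delta(K)$. If $\delta=0$, use Theorem~\ref{theorem:weight} with $\rho\equiv1$. Otherwise put
\[
\epsilon=\delta/2000,\qquad w=\epsilon/d,\qquad a=ew,\qquad K'=(1-w)K,
\]
and for $x\in K'$ let $U(x)=\conv\bigl(K^\circ\cup a(K-x)^\circ\bigr)$. This body contains $\rho(\langle b,x\rangle)b$ for all $b\in K^\circ$, where $\rho(t)=\max\{1,a/(1-t)\}$. Since
\begin{equation}
\label{equation:layer}
\int_w^a\left(\frac as-1\right)ds=w,
\end{equation}
the integral of $\rho$ over $[-1+w,1-w]$ equals $2-w$. Applying Theorem~\ref{theorem:weight} to the weight $\rho((1-w)t)$ and rescaling $x$, we get
\begin{equation}
\label{equation:lower}
\int_{K'}\vol U(x)\,dx\ge\frac{4^d}{d!}\left(1-\frac w2\right)^d\ge\frac{4^d}{d!}\left(1-\frac\epsilon2\right).
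\end{equation}

Now we estimate the same integral from above. The body $U(x)$ is the union of the bodies with support functions $h_\mu=(1-\mu)f+\mu a\phi_x$, $0\le\mu\le1$. For $p\in U(x)\setminus K^\circ$, take the least $\mu$ whose body contains $p$; then $\mu>0$. For each $\mu'\in[0,\mu)$ there is a unit vector $v'$ with $h_{\mu'}(v')<\langle p,v'\rangle\le h_\mu(v')$, and so $a\phi_x(v')>f(v')$. Letting $\mu'\to\mu$, we find a unit vector $v$ with $a\phi_x(v)\ge f(v)$ and $\langle p,v\rangle=h_\mu(v)$, that is, $p=\nabla h_\mu(v)$.

The map $(\mu,v)\mapsto\nabla h_\mu(v)$ has Jacobian $|a\phi_x-f|\,{\det}'\nabla^2h_\mu$. Integrating in $\mu$ with the help of $\binom{d-1}{k}\int_0^1\mu^k(1-\mu)^{d-1-k}d\mu=1/d$, we obtain
\begin{equation}
\label{equation:hull}
\vol U(x)\le\vol K^\circ+\frac1d\int_{S^{d-1}}\bigl(a\phi_x(v)-f(v)\bigr)_+\sum_{k=0}^{d-1}a^kD_k(\ell)\,dv .
\end{equation}
For $x=\xi-tv\in K'$ we have $tf(v)\ge t\langle b,v\rangle=1-\langle b,x\rangle\ge w$. The integrand in \eqref{equation:hull} vanishes unless $tf(v)<ew$, and in that case $\ell$ is steep. By \eqref{equation:layer} with $s=tf(v)$, the integral of $(a/t-f(v))_+$ along $\ell\cap K'$ is at most $w$. Therefore
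\[
\int_{K'}\vol U(x)\,dx\le(1-w)^d\,\VP(K)+\frac wd\sum_{k=0}^{d-1}a^km_k .
\]
We bound $m_0$ by \eqref{equation:m0} and the other $m_k$ by Lemma~\ref{lemma:steep} below. As $\epsilon\le1/2000$, this gives
\[
\frac1{\VP(K)}\int_{K'}\vol U(x)\,dx\le1-\epsilon+\frac{\epsilon^2}2+\frac{\epsilon(1-\delta)}2+\frac{e^6\epsilon^2}{1-e^3\epsilon}\le1-\frac\epsilon2-\frac{\epsilon\delta}2+410\epsilon^2 .
\]
For our $\epsilon$, the right-hand side is less than $1-\epsilon/2-10^{-4}\delta^2$. Comparison with \eqref{equation:lower} proves the theorem.
\end{proof}

\begin{lemma}
\label{lemma:steep}
For $1\le k\le d-1$ we have $m_k\le e^3d^2(e^2d)^k\,\VP(K)$.
\end{lemma}

\begin{proof}
Fix $z>0$. For $x\in\R^d$, let $E_x$ be the open set of unit vectors $v$ for which $\phi_x(v)$ is defined, the line is steep, and $1/d<tf(v)<2/d$. This set is empty unless $x\in(1+2/d)K$. Put $\psi=f+z\phi_x$. On $E_x$ we have $t\langle b,v\rangle>1/(ed)$, so \eqref{equation:derivatives} gives
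\[
\nabla\psi(v)\in(1+edz)K^\circ .
\]

We claim that $(s,v)\mapsto s\nabla\psi(v)$ is injective on $(0,1)\times E_x$. Take distinct $v,v'\in E_x$, and let $b'$ be the exit normal for $v'$. Strict convexity of $K$ gives $\langle\nabla f(v'),v\rangle<f(v)$. The inequality $\langle b',x+tv\rangle\le1$ gives $\langle\nabla\phi_x(v'),v\rangle\le\phi_x(v)$. Hence
\[
\langle\nabla\psi(v'),v\rangle<\psi(v)=\langle\nabla\psi(v),v\rangle .
\]
Since $\psi(v)>0$, this excludes $\nabla\psi(v')=\kappa\nabla\psi(v)$ with $\kappa\ge1$. Exchanging $v$ and $v'$ excludes $0<\kappa\le1$, and the claim follows.

The Jacobian of this map is $s^{d-1}\psi\,{\det}'\nabla^2\psi$, and $\psi\ge f$. Therefore
\[
\frac1d\int_{E_x}f(v)\,{\det}'\nabla^2\psi(v)\,dv\le(1+edz)^d\vol K^\circ .
\]
Integrate over $x$. Along each steep line the determinant is constant, and $\int f(v)\,dt=1/d$ over the allowed range of $t$. We get
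\[
\frac1{d^2}\sum_{k=0}^{d-1}\binom{d-1}{k}m_kz^k\le\left(1+\frac2d\right)^d(1+edz)^d\,\VP(K)\le e^{2+ed^2z}\,\VP(K).
\]
It remains to keep the $k$th term, take $z=k/(ed^2)$, and use $\binom{d-1}{k}\ge\left(\frac{d-1}{k}\right)^k\ge e^{-1}\left(\frac dk\right)^k$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:main}

A skew-symmetric matrix of even order with entries $\pm1$ off the diagonal is never singular. We need a quantitative form of this fact, which we prove in the manner of the determinant bounds in matrix rigidity, compare \cite{pudlak}.

\begin{lemma}
\label{lemma:parity}
Let $\nu$ be a probability measure on $\R^{2n}$ such that $|\omega(b,b')|\le1$ for all $b,b'$ in its support. Then
\[
\delta:=\iint\bigl(1-|\omega(b,b')|\bigr)\,d\nu(b)\,d\nu(b')\ge\frac1{13n(\ln n+7)}.
\]
\end{lemma}

\begin{proof}
Put $d=2n$, $m=\lceil\ln d\rceil+3\ge4$, and $N=(m+1)d$. By averaging over independent samples from $\nu$, we find points $b_1,\dots,b_N$ of the support such that the matrix $S_{ij}=\omega(b_i,b_j)$ satisfies
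\[
\sum_{i\ne j}(1-|S_{ij}|)^2\le\sum_{i\ne j}(1-|S_{ij}|)\le N^2\delta .
\]
Round the off-diagonal entries of $S$ to the nearest of $\pm1$, keeping skew-symmetry, and call the result $T$. Modulo $2$, the matrix $T$ agrees with the matrix having zeros on the diagonal and ones elsewhere, whose determinant is $\pm(N-1)$. As $N$ is even, $\det T$ is odd.

Let $s_1\ge\dots\ge s_N$ be the singular values of $T$. Then $\sum_is_i^2\le N^2$. Since $S$ has rank at most $d$, the Eckart--Young theorem gives $\sum_{i>d}s_i^2\le\sum_{i,j}(T_{ij}-S_{ij})^2\le N^2\delta$. Put $\Lambda=N^2/d=(m+1)^2d$. The inequality of arithmetic and geometric means yields
\[
1\le(\det T)^2=\prod_{i\le d}s_i^2\prod_{i>d}s_i^2\le\Lambda^d\left(\frac{\Lambda\delta}m\right)^{md},
\]
so $\delta\ge m\Lambda^{-1-1/m}$. Finally, $\Lambda^{1/m}\le e\sqrt5<6.1$ and $\Lambda/m=(m+2+1/m)d\le2n(\ln n+7)$.
\end{proof}

Now let $X$ be symplectically self-polar. Then $X=JX^\circ$ and $X^\circ=JX$, so $\VP(X)=(\vol X)^2$ and $\nu_{X^\circ}$ is the image of $\nu_X$ under $J$. For $b,b'\in X^\circ$ we have $|\omega(b,b')|=|\langle b,Jb'\rangle|\le1$. Hence Lemma~\ref{lemma:parity} applies to $\nu_X$, and the integral in it is $\delta(X)$. By Theorem~\ref{theorem:remainder},
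\[
(\vol X)^2\ge\left(1+\frac{10^{-4}}{169\,n^2(\ln n+7)^2}\right)\frac{4^{2n}}{(2n)!}.
\]
Since $\sqrt{1+s}\ge1+s/3$ for $0\le s\le1$, Theorem~\ref{theorem:main} follows.\qed

\section{Self-polar polytopes and tournaments}
\label{section:tournaments}

We use coordinates $(x,y)\in\R^n\times\R^n$ with $\omega((x,y),(x',y'))=\langle x,y'\rangle-\langle x',y\rangle$. Let $M$ be an $n\times n$ matrix with
\begin{equation}
\label{equation:tournament}
M_{ij}\ge0,\qquad M_{ij}+M_{ji}=1\quad\text{for all }i,j.
\end{equation}
In particular, $M_{ii}=1/2$. The \emph{graph} of $M$ has an arrow $i\to j$ whenever $i\ne j$ and $M_{ij}>0$. Put
\[
X_M=\Bigl\{(x,y)\ \Big|\ \sum_i|x_i|\le1,\quad|y_j|+\sum_iM_{ji}|x_i|\le1\ \text{ for all }j\Bigr\}.
\]
In suitable symplectic coordinates $(x_n,y_n)$ of the added plane, the suspension of $Y\subset\R^{2n-2}$ defined in \cite{berezovik} is $\{|y_n|+|x_n|/2\le1,\ |x_n|+\|z\|_Y\le1\}$. So $P^{\ltimes n}$ is the polytope $X_M$ with $M_{ij}=1$ for $i<j$, whose graph is the transitive tournament.

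\begin{lemma}
\label{lemma:classification}
Up to linear symplectomorphisms, the symplectically self-polar bodies fibered over a cross-polytope are exactly the polytopes $X_M$.
\end{lemma}

\begin{proof}
With $x_0=1-\sum_{i\ge1}|x_i|$, the conditions on $y$ in $X_M$ read $|y_j|\le x_0+\sum_iM_{ij}|x_i|$. Hence $X_M$ is the convex hull of the boxes
\begin{equation}
\label{equation:boxes}
\{0\}\times[-1,1]^n\qquad\text{and}\qquad\{\pm e_i\}\times\prod_j[-M_{ij},M_{ij}],\quad i=1,\dots,n.
\end{equation}
The symplectic polars of these boxes, with opposite boxes taken together, are given by $\sum_i|x_i|\le1$ and $|y_i|+\sum_jM_{ij}|x_j|\le1$. So $X_M$ is symplectically self-polar and fibered over a cross-polytope.

Conversely, let $X$ have these two properties. We may assume that the projection is $(x,y)\mapsto x$ and its image is $\conv\{\pm e_i\}$. By self-polarity, the fiber over $0$ is $[-1,1]^n$. Consider the segments $I_{ij}=\{y_j\mid(e_i,y)\in X\}$. Since $\omega((e_i,y),(e_j,y'))=y'_i-y_j$, every point of $I_{ij}$ is within distance $1$ of every point of $I_{ji}$.

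For $i\le j$, let $A_{ij}=A_{ji}$ be the midpoint of $I_{ij}$. For $i<j$, let $M_{ij}\le1$ be half the length of $I_{ij}$, and complete $M$ by \eqref{equation:tournament}. Then $I_{ij}\subseteq A_{ij}+[-M_{ij},M_{ij}]$ for all $i,j$. So the symplectic shear $(x,y)\mapsto(x,y-Ax)$ takes all extreme points of $X$ into $X_M$. Polarity reverses inclusions, hence the image of $X$ equals $X_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:tournaments}]
By Lemma~\ref{lemma:classification}, it suffices to consider $X_M$. Integrating first in $y$ and then using homogeneity, we get
\[
\vol X_M=\frac{4^n}{(2n)!}\,W,\qquad W=\int_{\R_+^{n+1}}\prod_{j=1}^n\Bigl(x_0+\sum_{i=1}^nM_{ij}x_i\Bigr)e^{-x_0-\dots-x_n}\,dx_0\cdots dx_n .
\]
We have to show that $W\ge\prod_{k=1}^n(2k-1/2)$.

Put $T=\sum_jt_j$ and $g_i(t)=(1-(Mt)_i)^{-1}$. The product under the integral is the coefficient of $t_1\cdots t_n$ in $\exp\bigl(x_0T+\sum_ix_i(Mt)_i\bigr)$. Therefore
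\[
W=[t_1\cdots t_n]\ \frac{g_1\cdots g_n}{1-T}.
\]
Define formal power series $t_i(p)$ by $t_i=p_ig_i(t)$. They have non-negative coefficients. The Lagrange--Good inversion formula \cite{good} states that
\[
[t_1\cdots t_n]\ \Psi g_1\cdots g_n=[p_1\cdots p_n]\ \frac{\Psi}{\det(I-N)},\qquad N_{ij}=p_i\frac{\partial g_i}{\partial t_j},
\]
for any power series $\Psi(t)$, where $t=t(p)$ on the right. In our case $N=DM$ with $D=\diag(p_ig_i^2)=\diag(t_ig_i)$.

The relation $M+M^{\mathsf T}=\one\one^{\mathsf T}$, with $\one=(1,\dots,1)^{\mathsf T}$, has two consequences. First, summing $p_i=t_i(1-(Mt)_i)$ over $i$ gives
\[
(1-T)^2=1-2\sum_ip_i .
\]
Second, the definitions give $(I+N)t=D\one$, and so
\[
\det(I-N)=\det(I-DM^{\mathsf T})=\det(I+N-D\one\one^{\mathsf T})=\det(I+N)\det(I-t\one^{\mathsf T}).
\]
The last factor is $1-T$, whence $\det(I-N)^2=(1-T)\det(I-N^2)$. Combining these identities, we arrive at
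\begin{equation}
\label{equation:cycles}
W=[p_1\cdots p_n]\ \Bigl(1-2\sum_ip_i\Bigr)^{-3/4}\exp\Bigl(\sum_{k\ge1}\frac{\tr N^{2k}}{2k}\Bigr).
\end{equation}
All coefficients of the first factor are positive, and its coefficient of $p_1\cdots p_n$ is $\prod_{k=1}^n(2k-1/2)$. The second factor has constant term $1$ and non-negative coefficients. This proves the inequality.

By \eqref{equation:cycles}, equality holds if and only if no $\tr N^{2k}$ contains a square-free monomial. This trace is a sum over closed walks of length $2k$, in which a step from $i$ to $j$ contributes the factor $M_{ij}p_i(1+\cdots)$. A walk therefore produces a square-free monomial exactly when it is a simple directed cycle in the graph of $M$. So equality means that the graph has no such cycles of even length.

The absence of cycles of length $2$ means that the graph is a tournament, and then it determines $M$. A strongly connected tournament with at least four vertices contains a cycle of length $4$, see \cite{hm}. Hence equality holds exactly for the tournaments whose strongly connected components are single vertices and cyclic triangles. The components of a tournament are linearly ordered. Up to relabeling the coordinates, these tournaments thus correspond to the ordered sums of ones and threes with total $n$.

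It remains to tell the resulting polytopes apart. Every vertex of a box in \eqref{equation:boxes} is a vertex of $X_M$. Indeed, the box over $\pm e_i$ is a face, and for $\eta\in\{\pm1\}^n$ the face $X_M\cap\{y=\eta\}$ is the single point $(0,\eta)$. So $X_M$ has $2^n+4\sum_i2^{s_i}$ vertices, where $s_i$ is the out-degree of $i$. A component dominating exactly $k$ other vertices contributes $2^k$ to this sum if it is a single vertex, and $3\cdot2^{k+1}=(2^k+2^{k+1}+2^{k+2})-2^k$ if it is a triangle. Therefore
\[
\sum_i2^{s_i}=2^n-1-\sum_{\text{triangles}}2^k .
\]
By uniqueness of binary expansions, the number of vertices determines the positions of the triangles. Different ordered sums thus give polytopes that are not even combinatorially equivalent.
\end{proof}

\section{Appendix}
\label{section:appendix}

The next lemma and its proof are taken from the preprint \cite{openai}, where it is called the boundary feasibility lemma. The pairing $\langle\cdot,\cdot\rangle$ is extended complex-bilinearly.

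\begin{lemma}[OpenAI]
\label{lemma:feasibility}
Let $F$ be a conformal map of the unit disc onto a bounded domain $D$, continuous on the closed disc, with $F(0)=0$. Let non-zero vectors $b_1,\dots,b_m$ span $\R^d$. For a set $I$ indexing a basis, define $Z_I\in\mathbb C^d$ by $\langle b_j,Z_I\rangle=F(e^{i\theta_j})$, $j\in I$, where the angles $\theta_j$ are independent and uniform. Then
\[
\sum_I\mathbb P\bigl(\langle b_j,Z_I\rangle\in\overline D\text{ for all }j=1,\dots,m\bigr)\ge1 .
\]
\end{lemma}

\begin{proof}
On $\Omega=\{z\in\mathbb C^d\mid\langle b_j,z\rangle\in D\text{ for all }j\}$, put $\zeta_j=F^{-1}(\langle b_j,z\rangle)$ and $\tau=\sum_j|\zeta_j|^{2k}$, where $k$ is a positive integer. The function $\ln\tau$ is plurisubharmonic, and the sets $\{\tau\le s\}$ are compact for $s<1$. The only zero of $\tau$ is the origin, near which $\tau$ is comparable to $|z|^{2k}$.

By the monotonicity and comparison theorems for generalized Lelong numbers \cite[Sections~3 and~5]{demailly}, the quantity $s^{-d}\int_{\{\tau<s\}}(\frac i2\partial\bar\partial\tau)^d$ is non-decreasing in $s$. Its limit as $s\to0$ is the same as for $|z|^{2k}$, namely $(\pi k)^d$. Letting $s\to1$ and using the Cauchy--Binet formula, we get
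\[
\sum_I\int_{\{\tau<1\}}\left|\det\frac{\partial(\zeta_j^k)_{j\in I}}{\partial z}\right|^2d\vol(z)\ge\frac{(\pi k)^d}{d!},
\]
where only bases $I$ contribute. In the $I$th integral substitute $\zeta_j=r_j^{1/(2k)}e^{i\theta_j}$, $j\in I$, and let $z_{I,k}(r,\theta)$ be the corresponding point of $\mathbb C^d$. The measure under the integral becomes $(k/2)^d\,dr\,d\theta$. Hence
\[
\sum_I\int_{\{r_j>0,\ \sum r_j<1\}}\mathbb P\bigl(z_{I,k}(r,\theta)\in\Omega\bigr)\,dr\ge\frac1{d!}.
\]
As $k\to\infty$, we have $z_{I,k}(r,\theta)\to Z_I$. The simplex of integration has volume $1/d!$, so the reverse Fatou lemma gives the claim.
\end{proof}

\end{document}
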